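\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz,tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{counterexample}[thm]{Counterexample}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mt}{\mathbb{M}_2}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Bor}{\mathrm{Bor}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\dfn}[1]{\textbf{\boldmath #1}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
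\DeclareMathOperator{\res}{res}

\begin{document}

\title[Freeness for arbitrary Rep($C_2$)-complexes]{The freeness theorem for equivariant homology of arbitrary Rep($C_2$)-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\Rep(C_2)$-complex has free $RO(C_2)$-graded Bredon homology with constant $\underline{\F_2}$-coefficients, with no finiteness hypothesis. Its cohomology is therefore a product of free modules of rank one, and we determine exactly when this product is free. This extends the freeness theorem of Kronholm and Hogle--May beyond finite type. The proof uses Steenrod squares, and a counterexample shows that the corresponding statement for $H\underline{\F_2}$-modules is false. We also show that the freeness theorem holds for a finite group $G$ and constant $\underline{\F_\ell}$-coefficients if and only if the Sylow $\ell$-subgroups of $G$ have order at most two.
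\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $C_2$ for the group with two elements. A $\Rep(C_2)$-complex is a space assembled from the unit disks of real $C_2$-representations, attached in order of dimension. We study the $RO(C_2)$-graded Bredon homology and cohomology of such spaces, with constant $\underline{\F_2}$-coefficients, as modules over the coefficient ring $\Mt$. Our main result, Theorem \ref{main thm}, is that the homology of \emph{every} $\Rep(C_2)$-complex $X$ is free. Equivalently, $H\underline{\F_2}\wedge X_+$ is a wedge of suspensions of $H\underline{\F_2}$ by representation spheres. There is no restriction on the dimension of $X$ or on the cardinality of its set of cells.

Kronholm's freeness theorem \cite{K} says that a finite $\Rep(C_2)$-complex has free cohomology. Hogle and May \cite{HM} repaired its proof and extended it to complexes of finite type, meaning that each fixed-set dimension occurs for only finitely many cells. They also showed that the locally finite complex $\bigvee_n S^{n,n}$ does not have free cohomology. Our theorem shows that their counterexample displays the only way freeness can fail. The cohomology of a $\Rep(C_2)$-complex is always a product of shifted copies of $\Mt$. It is free precisely when the factors of each fixed-set dimension have bounded topological dimension (Theorem \ref{cohomology thm}). In particular, a locally finite $\Rep(C_2)$-complex has free cohomology if and only if all the mod $2$ Betti numbers of its fixed set are finite.

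The freeness theorem underlies computations for equivariant Grassmannians \cite{D,H1,H2}, and the finite type version is used in recent work on $B_{C_2}O(1)$ \cite{BLMPT}. Dugger, Hazel and May \cite{DHM} gave further proofs for finite complexes, including one by localization, and established a purely algebraic version. They also split all bounded below chain complexes of finitely generated projective $\underline{\F_2}$-modules. That result applies to a space only when the space and its fixed set both have finite Betti numbers. In related work, dos Santos, Florentino and Orts \cite{dSFO} identified the finite $C_2$-CW complexes with free cohomology as the maximal ones, and Pitsch, Ricka and Scherer \cite{PRS} split $H\underline{\F_2}\wedge X_+$ for conjugation spaces of finite type.

The difficulty with an infinite complex is that attaching a cell can change the bidegrees of the existing generators. Infinitely many of these ``Kronholm shifts'' could push a generator off to infinity, leaving a module that is not free. This really happens for $H\underline{\F_2}$-modules, even with one representation cell in each dimension (Counterexample \ref{module counterex}). So the algebraic freeness theorem has no infinite analogue, and the proof must use more structure. We use Steenrod squares in Borel cohomology to limit how far a generator can move. The resulting bound is sharp and applies to finite complexes as well: if all cells of fixed-set dimension $f$ have dimension at most $n$, then all generators of fixed-set dimension $f$ have weight at most $n$ (Theorem \ref{shift thm}). The method also gives a criterion valid for all $C_2$-CW complexes, namely that the homology is free if and only if it becomes free after inverting the class $\tau$ (Theorem \ref{criterion}). For finite complexes this criterion follows from May's structure theorem \cite{CM}.

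Several ingredients come from earlier work. The use of $\tau$- and $\rho$-localization follows \cite{CM,HM,DHM}, and gluing the two localizations along the Tate square is an idea of Wilson recorded in \cite[Remark 1.4]{DHM}. The filtration we put on the homology of the fixed set is a form of the one studied by Kalinin \cite{Ka} and Puppe \cite{P}. Dwyer and Wilkerson \cite{DW} showed that Steenrod operations recover the cohomology of the fixed set from localized Borel cohomology, and our Lemma \ref{square lemma} is a quantitative statement in the same spirit. To choose bases in infinite-dimensional spaces we adapt Kulikov's criterion from the theory of abelian groups \cite{Fu}.

Finally, we determine all finite groups that have a freeness theorem. For a finite group $G$ and a prime $\ell$, all $\Rep(G)$-complexes have free homology with constant $\underline{\F_\ell}$-coefficients if and only if the Sylow $\ell$-subgroups of $G$ have order at most two (Theorem \ref{group thm}). In every other case there is a counterexample with three cells, for both homology and cohomology. The failure for $G=C_3$ and $\ell=3$ was found in \cite{HM}. For complexes with only even-dimensional cells there are freeness theorems due to Lewis \cite{L}, Ferland and Lewis \cite{FL}, and Basu and Ghosh \cite{BG}. Obstacles to extending those to groups of order $\ell^2$ appear in \cite{L,FL}. Our condition on Sylow subgroups also occurs in work of Grevstad and May \cite{GM}. They show that the cohomological Mackey algebra over an algebraically closed field of characteristic $\ell$ is derived wild exactly when the condition fails.

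\subsection{Organization} Section \ref{preliminaries} fixes notation. Section \ref{tools} reduces freeness to a question about two filtrations on the homology of the fixed set. The linear algebra needed to answer it is in Section \ref{bases}, and the topological input is in Section \ref{squares}. Section \ref{main section} contains the freeness theorem and its consequences for cohomology. Section \ref{shifts} bounds the Kronholm shifts, and Section \ref{groups} treats general finite groups.

\section{Preliminaries}\label{preliminaries}

We follow the conventions of \cite{HM}. For a finite group $G$, a $G$-space will always have the equivariant homotopy type of a $G$-CW complex. This includes the following spaces.

\begin{defn}
A \dfn{$\Rep(G)$-complex} is the colimit $X$ of a sequence $X_0\subseteq X_1\subseteq\cdots$ in which $X_0$ is a discrete space with trivial action and $X_n$ is formed by attaching a set of unit disks $D(V)$ to $X_{n-1}$. Each $V$ is an orthogonal representation of dimension $n$, and each disk is attached along an equivariant map $S(V)\to X_{n-1}$. The complex is \dfn{locally finite} if each $X_n$ has finitely many cells.
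\end{defn}

Until Section \ref{groups} the group is $C_2$. Let $\R^{p,q}$ be the sum of $p-q$ trivial representations and $q$ sign representations, and let $S^{p,q}$ be its one-point compactification. A cell or a homogeneous element of bidegree $(p,q)$ has \dfn{topological dimension} $p$, \dfn{weight} $q$, and \dfn{fixed-set dimension} $p-q$.

Let $\HH=H\underline{\F_2}$ be the genuine Eilenberg--MacLane spectrum of the constant Mackey functor. It is a commutative ring spectrum, and we work in its homotopy category of modules. We write $H^{p,q}(X)$ for Bredon cohomology and
\[
H_{p,q}(X)=\pi_{p,q}(\HH\wedge X_+)=[S^{p,q},\HH\wedge X_+]^{C_2}
\]
for Bredon homology. Singular homology $H^{\sing}_*$ and cohomology $H_{\sing}^*$ have $\F_2$-coefficients.

The ring $\Mt=H^{*,*}(\pt)$ is described in \cite[Section 6]{HK} and \cite[Section 2]{HM}. It has an $\F_2$-basis consisting of the elements
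\[
\rho^j\tau^k\in H^{j,\,j+k}(\pt)\qquad\text{and}\qquad \frac{\theta}{\rho^j\tau^k}\in H^{-j,\,-j-k-2}(\pt)\qquad (j,k\ge 0).
\]
The two families span the \dfn{top cone} and the \dfn{bottom cone}. The classes $\rho$ and $\tau$ act on the bottom cone as the notation suggests, giving zero when an exponent in the denominator would become negative. Hence
\[
\tau^{-1}\Mt=\F_2[\rho,\tau^{\pm1}]\qquad\text{and}\qquad \rho^{-1}\Mt=\F_2[\rho^{\pm1},\tau].
\]
All modules, bases and products are taken in the graded sense. An element of $H^{a,b}(\pt)$ raises cohomological bidegree by $(a,b)$ and lowers homological bidegree by $(a,b)$. In either setting $\Sigma^{p,q}\Mt$ is the free module on a generator of bidegree $(p,q)$.

The cofiber sequence $C_{2+}\to S^{0,0}\to S^{1,1}$ shows that $\pi_{*,*}$ detects equivalences of $C_2$-spectra. So $H_{*,*}(X)$ is free on generators of bidegrees $(p_i,q_i)$ if and only if $\HH\wedge X_+\simeq\bigvee_i\Sigma^{p_i,q_i}\HH$ as $\HH$-modules. The second map of the cofiber sequence represents $\rho$, so $E[\rho^{-1}]\simeq\widetilde{E}C_2\wedge E$ for any $\HH$-module $E$. The class $\tau$ restricts to $1$ nonequivariantly, so $E\to E[\tau^{-1}]$ is an equivalence of underlying spectra.

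We also use the commutative $\HH$-algebra $\bb=F(EC_{2+},\HH)$. Its coefficient ring is $\F_2[\rho,\tau^{\pm1}]$, so that $\bb\simeq\HH[\tau^{-1}]$; see \cite[Section 6]{HK}. Therefore
\[
\bb_{*,*}(X)=\tau^{-1}H_{*,*}(X)\qquad\text{and}\qquad \bb^{p,0}(X)=H^p_{\sing}(X_{hC_2}),
\]
where $X_{hC_2}=EC_2\times_{C_2}X$. We denote the last group, the \dfn{Borel cohomology} of $X$, by $H^p_{\Bor}(X)$. The element $t=\rho/\tau$ is the generator of $H^1_{\sing}(BC_2)$.

\section{Computational tools}\label{tools}

This section explains how to recover the homology of a space from its localizations. We begin with the Tate square, in the form given in \cite[Remark 1.4]{DHM}.

\begin{lemma}\label{tate lemma}
For every $\HH$-module $E$, the square
\[
\begin{tikzcd}
E\arrow[r]\arrow[d] & E[\rho^{-1}]\arrow[d]\\
E[\tau^{-1}]\arrow[r] & E[(\rho\tau)^{-1}]
\end{tikzcd}
\]
is a homotopy pullback. Consequently, a map of $\HH$-modules is an equivalence if it induces isomorphisms on $\rho^{-1}\pi_{*,*}$ and on $\tau^{-1}\pi_{*,*}$.
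\end{lemma}

\begin{proof}
The map of horizontal fibers is $EC_{2+}\wedge E\to EC_{2+}\wedge E[\tau^{-1}]$. It is an equivalence because $E\to E[\tau^{-1}]$ is an underlying equivalence. For the second statement, apply the first to the cofiber of the map.
\end{proof}

Fix a $C_2$-space $X$, and set
\[
W_f=H_f^{\sing}(X^{C_2}),\qquad W=\bigoplus_{f\ge0}W_f,\qquad W_{\le f}=\bigoplus_{j\le f}W_j.
\]
For $w\in W$ we write $w_f$ for the component of $w$ in $W_f$. The inclusion of the fixed set becomes an equivalence after smashing with $\widetilde{E}C_2$. Thus, with no finiteness assumption on $X$,
\[
\rho^{-1}H_{*,*}(X)\cong\rho^{-1}H_{*,*}(X^{C_2})\cong W\otimes\F_2[\rho^{\pm1},\tau],
\]
where $W_j$ is placed in bidegree $(j,0)$. Inverting $\tau$ as well and then setting $\rho=\tau=1$ gives a map
\[
(\rho\tau)^{-1}H_{*,*}(X)\longrightarrow W,\qquad x\longmapsto\bar x.
\]
We use the notation $\bar x$ also when $x$ lies in $H_{*,*}(X)$ or in either partial localization.

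For $w\in W_j$, the unique monomial multiple of $w$ in bidegree $(p,p-f)$ is $\rho^{j-p}\tau^{f-j}w$. The exponent of $\tau$ is nonnegative exactly when $j\le f$. So $x\mapsto\bar x$ gives isomorphisms
\begin{equation}\label{rho eq}
\big((\rho\tau)^{-1}H_{*,*}(X)\big)_{p,p-f}\cong W\qquad\text{and}\qquad \big(\rho^{-1}H_{*,*}(X)\big)_{p,p-f}\cong W_{\le f}.
\end{equation}
The other localization defines a second filtration of $W$.

\begin{defn}
Let $F^p\subseteq W$ be the set of all $\bar x$ with $x\in\tau^{-1}H_{*,*}(X)$ of bidegree $(p,q)$. A basis $\{v_i\}$ of $W$, together with integers $p_i$ and $f_i$, is \dfn{adapted} if
\[
F^p=\Span\{v_i: p_i\ge p\}\qquad\text{and}\qquad W_{\le f}=\Span\{v_i: f_i\le f\}
\]
for all integers $p$ and $f$.
\end{defn}

Multiplication by $\tau$ shows that the subspace $F^p$ does not depend on $q$, and multiplication by $\rho$ shows that $F^{p+1}\subseteq F^p$. Classes coming from the fixed set show that $W_f\subseteq F^f$. In particular $F^0=W$.

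Suppose $\tau^{-1}H_{*,*}(X)$ is free over $\tau^{-1}\Mt$. Multiplying by powers of $\tau$, we may choose a basis $\{x_k\}$ with $x_k$ in bidegree $(d_k,0)$. Then the $\bar x_k$ form a basis of $W$ by \eqref{rho eq}, and
\begin{equation}\label{tau eq}
F^p=\Span\{\bar x_k: d_k\ge p\}.
\end{equation}
This basis need not be compatible with the subspaces $W_{\le f}$. Finding one that is compatible is all that freeness requires.

\begin{prop}\label{adapted prop}
Suppose $\tau^{-1}H_{*,*}(X)$ has no $\rho$-torsion and $W$ has an adapted basis $\{v_i\}$. Then $\HH\wedge X_+\simeq\bigvee_i\Sigma^{p_i,\,p_i-f_i}\HH$ as $\HH$-modules.
\end{prop}

\begin{proof}
Use \eqref{rho eq} to regard $v_i$ as an element of $(\rho\tau)^{-1}H_{*,*}(X)$ of bidegree $(p_i,p_i-f_i)$. Since $v_i\in F^{p_i}\cap W_{\le f_i}$, it lifts to both partial localizations. The Mayer--Vietoris sequence of Lemma \ref{tate lemma} then gives $a_i\in H_{p_i,p_i-f_i}(X)$ with $\bar a_i=v_i$. These classes define a map
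\[
a\colon\bigvee_i\Sigma^{p_i,\,p_i-f_i}\HH\longrightarrow\HH\wedge X_+.
\]

Consider homotopy groups in bidegree $(p,p-f)$. After inverting $\rho$, the source has one basis element for each $i$ with $f_i\le f$, and the target is $W_{\le f}$. After inverting $\tau$, the source has one basis element for each $i$ with $p_i\ge p$, and the target is $F^p$ because there is no $\rho$-torsion. In both cases the basis element indexed by $i$ is sent to $v_i$, so we get an isomorphism. By Lemma \ref{tate lemma}, $a$ is an equivalence.
\end{proof}

For a $\Rep(C_2)$-complex, the $\tau$-localization can be computed one skeleton at a time. For finite complexes compare \cite{HM,DHM}.

\begin{prop}\label{tau prop}
Let $X$ be a $\Rep(C_2)$-complex. Then $\tau^{-1}H_{*,*}(X)$ is free over $\tau^{-1}\Mt$. A basis $\{x_k\}$, with $x_k$ in bidegree $(d_k,0)$, can be chosen so that for every $n$ the image of $\tau^{-1}H_{*,*}(X_n)$ is generated by the $x_k$ with $d_k\le n$.
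\end{prop}

\begin{proof}
Write $L_*=\bb_{*,0}$. This homology theory takes values in graded $\F_2[t]$-modules, where $t$ lowers degree by one, and $\tau^{-1}H_{*,*}=L_*\otimes\F_2[\tau^{\pm1}]$. Whatever the weight $q$, the reduced $L$-homology of $S^{n,q}$ is free on one generator of degree $n$.

We construct inductively a decomposition
\[
L_*(X_n)=N_n\oplus(Z_n\otimes\F_2[t]),
\]
where $N_n$ is free on generators of degree less than $n$ and $Z_n$ is a vector space in degree $n$. Note that this forces $Z_n=L_n(X_n)$. For $n=0$ take $N_0=0$.

We have $L_*(X_{n+1},X_n)=C\otimes\F_2[t]$ for a vector space $C$ in degree $n+1$. The connecting homomorphism is $\F_2[t]$-linear and carries $C$ into $L_n(X_n)$. So it equals $d\otimes1$ for a linear map $d\colon C\to Z_n$, and we obtain an exact sequence
\[
0\to N_n\oplus(\cok(d)\otimes\F_2[t])\to L_*(X_{n+1})\to\ker(d)\otimes\F_2[t]\to0.
\]
The right-hand term is free, so the sequence splits. Define $N_{n+1}$ to be the left-hand term. This completes the induction.

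By construction $N_{n+1}$ is the image of $L_*(X_n)$ in $L_*(X_{n+1})$, and it is obtained from $N_n$ by adjoining free generators of degree $n$. Homology commutes with the colimit over the skeleta. Hence $L_*(X)=\bigcup_nN_n$ is free, and the image of $L_*(X_n)$ in it is $N_{n+1}$.
\end{proof}

\section{Bases for filtered vector spaces}\label{bases}

A decreasing filtration need not be spanned by subsets of any one basis, even if its intersection is zero. The filtration of a power series ring by powers of its maximal ideal is an example. We will use the following sufficient condition. It is the vector space form of Kulikov's criterion for a primary abelian group to be a direct sum of cyclic groups \cite[Section 17]{Fu}.

\begin{lemma}\label{kulikov lemma}
Let $A=A^0\supseteq A^1\supseteq\cdots$ be a filtered vector space. Suppose $A$ is the union of subspaces $U_0\subseteq U_1\subseteq\cdots$, and that for each $n$ we have $U_n\cap A^p=0$ for all sufficiently large $p$. Then there are disjoint subsets $B_0,B_1,\dots$ of $A$ such that $\bigcup_{m\ge p}B_m$ is a basis of $A^p$ for every $p\ge0$.
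\end{lemma}

\begin{proof}
Put $Q_{n,p}=(U_n\cap A^p)/(U_n\cap A^{p+1})$. The natural map $Q_{n,p}\to Q_{n+1,p}$ is injective. By extending bases, we can therefore choose for each $p$ a sequence of sets $B_{0,p}\subseteq B_{1,p}\subseteq\cdots$ such that $B_{n,p}$ lies in $U_n\cap A^p$ and maps bijectively to a basis of $Q_{n,p}$. The induced filtration of $U_n$ is finite, so $\bigcup_{m\ge p}B_{n,m}$ is a basis of $U_n\cap A^p$. Set $B_p=\bigcup_nB_{n,p}$ and take the union over $n$. The sets $B_p$ are disjoint since $B_p\subseteq A^p\setminus A^{p+1}$.
\end{proof}

\section{Steenrod squares and the fixed set}\label{squares}

We now show that the filtration $F^p$ cannot stray far from the grading of $W$. The first step is to describe it using Borel cohomology.

Let $X$ be a $C_2$-space and let $y\in H^p_{\Bor}(X)$. The restriction of $y$ to $BC_2\times X^{C_2}$ has a unique expression
\begin{equation}\label{restriction eq}
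\sum_{j=0}^pt^{p-j}z_j\qquad\text{with } z_j\in H^j_{\sing}(X^{C_2}).
\end{equation}
Put $z_j=0$ for $j>p$, and define a linear functional $\bar y\colon W\to\F_2$ by $\bar y(w)=\sum_jz_j(w_j)$. The classes $y$ and $ty$ define the same functional.

\begin{lemma}\label{duality lemma}
Suppose $\tau^{-1}H_{*,*}(X)$ is free over $\tau^{-1}\Mt$. Then for every $p$,
\[
F^{p+1}=\{w\in W:\bar y(w)=0\text{ for all }y\in H^p_{\Bor}(X)\}.
\]
\end{lemma}

\begin{proof}
A class $y\in H^p_{\Bor}(X)$ is a map of $\bb$-modules $\bb\wedge X_+\to\Sigma^{p,0}\bb$. On homotopy groups it induces the Kronecker pairing
\[
\langle y,-\rangle\colon\tau^{-1}H_{*,*}(X)\to\F_2[\rho,\tau^{\pm1}].
\]
Naturality and \eqref{restriction eq} give $\langle y,w\rangle=t^{p-j}z_j(w)$ for $w\in W_j$. Such classes generate the source once $\rho$ is inverted. So for every $x$, setting $\rho=\tau=1$ in $\langle y,x\rangle$ gives $\bar y(\bar x)$.

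If $x$ has topological dimension $p+1$, then $\langle y,x\rangle$ lies in $\bb^{-1,*}(\pt)=0$. Thus $\bar y$ vanishes on $F^{p+1}$.

For the reverse inclusion, choose a basis $\{x_k\}$ as in \eqref{tau eq}. It gives an equivalence of $\bb$-modules $\bb\wedge X_+\simeq\bigvee_k\Sigma^{d_k,0}\bb$. The projections onto the summands are classes $y_k\in H^{d_k}_{\Bor}(X)$, and the $\bar y_k$ are the coordinate functionals for the basis $\{\bar x_k\}$ of $W$. If $w\notin F^{p+1}$, then $\bar y_k(w)\ne0$ for some $k$ with $d_k\le p$. The class $y=t^{p-d_k}y_k$ has degree $p$ and satisfies $\bar y(w)\neq 0$.
\end{proof}

The subspaces $F^p$ are usually not graded, as the basic example of a Kronholm shift shows.

\begin{example}\label{RP2}
Let $\R P^2_{tw}=\mathbb{P}(\R^{3,1})$, which is obtained by attaching $D(\R^{2,2})$ to $S^{1,0}$. Its fixed set consists of the circle $S^{1,0}$ and an isolated point. So $W$ has basis $e_0,e_0',e_1$, where $e_0$ is a point of the circle, $e_0'$ is the isolated point, and $e_1$ is the class of the circle.

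The group $H^1_{\Bor}(\R P^2_{tw})$ is spanned by $t$ and the first Stiefel--Whitney class of the tautological line bundle. The latter restricts to the generator of $H^1_{\sing}(S^1)$ on the circle and to $t$ at the isolated point. Lemma \ref{duality lemma} gives
\[
F^1=\Span\{e_0+e_0',\,e_1\},\qquad F^2=\Span\{e_0+e_0'+e_1\},
\]
and $F^3=0$ by Proposition \ref{tau prop}. The elements $e_0$, $e_0+e_0'$ and $e_0+e_0'+e_1$ form an adapted basis. The homology is therefore free on generators of bidegrees $(0,0)$, $(1,1)$ and $(2,1)$, in agreement with \cite[Section 3]{HM}. Observe that the top component $e_1$ of the generator of $F^2$ lies in $F^1$ but not in $F^2$.
\end{example}

In this example, passing to the top component costs one step of the filtration. We will see that in degree $f$ it never costs more than $f$ steps. The reason is that a Steenrod operation of degree $f$ removes all the terms of \eqref{restriction eq} with $j<f$.

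\begin{lemma}\label{square lemma}
Let $X$ be any $C_2$-space, let $y\in H^p_{\Bor}(X)$, and let $f\ge0$. There is a class $y'\in H^{p+f}_{\Bor}(X)$ such that
\[
\bar y'(w)=\bar y(w_f)\qquad\text{for all }w\in W_{\le f}.
\]
\end{lemma}

\begin{proof}
Let $s$ be an indeterminate. For a class $u$ of degree $m$ in the singular cohomology of a space over $BC_2$, define the polynomial
\[
S(u)=\sum_{k=0}^m(1+st)^{m-k}s^k\Sq^k u.
\]
Its degree in $s$ is at most $m$, and the coefficient of $s^f$ is a cohomology class of degree $m+f$. The operation $S$ is natural and is additive in each degree. It is multiplicative by the Cartan formula and the vanishing of $\Sq^ku$ for $k>m$. Moreover
\[
S(t)=(1+st)t+st^2=t.
\]

Let $y'$ be the coefficient of $s^f$ in $S(y)$. If $f>p$, then $y'=0$ and $\bar y$ vanishes on $W_f$, so we may assume $f\le p$. In the notation of \eqref{restriction eq}, the restriction of $S(y)$ to $BC_2\times X^{C_2}$ is
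\[
\sum_{j=0}^pt^{p-j}S(z_j)=\sum_{j=0}^pt^{p-j}\sum_{k=0}^j(1+st)^{j-k}s^k\Sq^kz_j.
\]
We examine the coefficient of $s^f$. The terms with $j<f$ contribute nothing, since they have degree less than $f$ in $s$. The term with $j=f$ contributes
\[
t^pz_f+t^{p-1}\Sq^1z_f+\dots+t^{p-f}\Sq^fz_f.
\]
The terms with $j>f$ contribute elements of $\F_2[t]\otimes H^{>f}_{\sing}(X^{C_2})$. So $y'$ restricts to $t^pz_f$ modulo $\F_2[t]\otimes H^{>f}_{\sing}(X^{C_2})$. For $w\in W_{\le f}$ it follows that $\bar y'(w)=z_f(w_f)=\bar y(w_f)$.
\end{proof}

For each $f\ge0$, define a decreasing filtration of $W_f$ by taking top components:
\[
A_f^p=\{w_f:w\in F^p\cap W_{\le f}\}.
\]
Since $W_f\subseteq F^f$, we have $A_f^p=W_f$ for $p\le f$.

\begin{prop}\label{key prop}
Suppose $\tau^{-1}H_{*,*}(X)$ is free over $\tau^{-1}\Mt$. Then for all $p$ and all $f\geq 0$,
\[
W_f\cap F^{p+f}\subseteq A_f^{p+f}\subseteq W_f\cap F^p.
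\]
\end{prop}

\begin{proof}
The first inclusion holds by definition. For the second, let $w\in F^{p+f}\cap W_{\le f}$. Given $y\in H^{p-1}_{\Bor}(X)$, take $y'\in H^{p+f-1}_{\Bor}(X)$ as in Lemma \ref{square lemma}. Then $\bar y(w_f)=\bar y'(w)$, and this is zero by Lemma \ref{duality lemma}. As $y$ was arbitrary, the same lemma gives $w_f\in F^p$.
\end{proof}

\section{Freeness theorem}\label{main section}

We can now construct an adapted basis. The $\tau$-localization provides a basis compatible with the $F^p$. Proposition \ref{key prop} and Lemma \ref{kulikov lemma} convert it into a basis of each $W_f$ compatible with the $A_f^p$, and we then lift these bases to $W$. The argument does not involve a cell structure, so we state it for all $C_2$-spaces.

\begin{thm}\label{criterion}
For any $C_2$-space $X$, the following are equivalent.
\begin{enumerate}
\item[$(a)$] $H_{*,*}(X)$ is a free $\Mt$-module.
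\item[$(b)$] $\tau^{-1}H_{*,*}(X)$ is a free $\tau^{-1}\Mt$-module.
\end{enumerate}
When these hold, every free generator has a bidegree $(p,q)$ with $0\le q\le p$, and the number of generators in such a bidegree is $\dim_{\F_2}\big(A_{p-q}^p/A_{p-q}^{p+1}\big)$.
\end{thm}

\begin{proof}
Clearly $(a)$ implies $(b)$. Assume $(b)$ and choose a basis $\{x_k\}$ as in \eqref{tau eq}. Fix $f\ge0$ and put
\[
U_n=W_f\cap\Span\{\bar x_k:d_k\le n\}.
\]
These subspaces increase with $n$ and their union is $W_f$. By \eqref{tau eq} we have $U_n\cap F^{n+1}=0$. Proposition \ref{key prop} therefore gives
\begin{equation}\label{height eq}
U_n\cap A_f^{n+f+1}=0.
\end{equation}
By Lemma \ref{kulikov lemma} there are disjoint sets $B_{f,p}\subseteq W_f$ such that $\bigcup_{m\ge p}B_{f,m}$ is a basis of $A_f^p$. The set $B_{f,p}$ has cardinality $\dim(A_f^p/A_f^{p+1})$. In particular it is empty for $p<f$.

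Now let $f$ vary, and index the elements of all the sets $B_{f,p}$ as $\{e_i\}$, with $e_i\in B_{f_i,p_i}$. By the definition of $A_f^p$, we can choose $v_i\in F^{p_i}\cap W_{\le f_i}$ whose component in $W_{f_i}$ is $e_i$. For each $p$ and $f$ there is an exact sequence
\[
0\to F^p\cap W_{\le f-1}\to F^p\cap W_{\le f}\to A_f^p\to0.
\]
Induction on $f$, starting from $W_{\le-1}=0$, shows that
\[
\{v_i:p_i\ge p\text{ and }f_i\le f\}
\]
is a basis of $F^p\cap W_{\le f}$. Taking $p=0$ gives a basis of $W_{\le f}$, and taking the union over $f$ gives a basis of $F^p$. So $\{v_i\}$ is an adapted basis.

By Proposition \ref{adapted prop}, $H_{*,*}(X)$ is free on generators of bidegrees $(p_i,p_i-f_i)$, where $0\le f_i\le p_i$. The number of generators in each bidegree is the same for every basis, since it can be read off from $\F_2\otimes_{\Mt}H_{*,*}(X)$.
\end{proof}

\begin{thm}[Freeness theorem]\label{main thm}
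Let $X$ be any $\Rep(C_2)$-complex. Then $H_{*,*}(X;\underline{\F_2})$ is a free $\Mt$-module, and there is an equivalence of $H\underline{\F_2}$-modules
\[
H\underline{\F_2}\wedge X_+\simeq\bigvee_{i\in I}S^{p_i,q_i}\wedge H\underline{\F_2}\qquad\text{with }0\le q_i\le p_i.
\]
\end{thm}

\begin{proof}
Proposition \ref{tau prop} verifies condition $(b)$ of Theorem \ref{criterion}.
\end{proof}

The theorem does not extend to $\HH$-modules built from representation cells. The next example repeats the shift of Example \ref{RP2} infinitely often. Its first three steps appear as a hypothetical sequence of shifts in \cite[Section 3]{H2}.

\begin{counterexample}\label{module counterex}
By Example \ref{RP2}, smashing the inclusion $S^{1,0}\to\R P^2_{tw}$ with $\HH$ gives a map
\[
g\colon\Sigma^{1,0}\HH\to\Sigma^{1,1}\HH\vee\Sigma^{2,1}\HH
\]
with cofiber $\Sigma^{2,2}\HH$. Its components are $\tau$ and $\rho$, because $e_1$ is the sum of the basis elements $e_0+e_0'$ and $e_0+e_0'+e_1$. For $n\ge1$ let
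\[
E_n=\Sigma^{1,1}\HH\vee\dots\vee\Sigma^{n-1,n-1}\HH\vee\Sigma^{n,n-1}\HH.
\]
Define $E_n\to E_{n+1}$ to be the identity on the first $n-1$ summands and $\Sigma^{n-1,n-1}g$ on the last. Its cofiber is $\Sigma^{n+1,n+1}\HH$. So the homotopy colimit $E$ is built from cells of bidegrees $(1,0),(2,2),(3,3),\dots$, attached in that order. Figure \ref{escape fig} shows one stage.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.55]
\draw[gray] (-0.5,0) -- (6,0) node[below,black] {\small $p$};
\draw[gray] (0,-0.5) -- (0,5.7) node[left,black] {\small $q$};
\fill[red] (1,0) circle(4pt);
\foreach \x in {2,...,5} \fill (\x,\x) circle(4pt);
\end{tikzpicture}\hspace{1.5cm}
\begin{tikzpicture}[scale=0.55]
\draw[gray] (-0.5,0) -- (6,0) node[below,black] {\small $p$};
\draw[gray] (0,-0.5) -- (0,5.7) node[left,black] {\small $q$};
\foreach \x in {1,...,4} \fill (\x,\x) circle(4pt) node[above] {\small $a_{\x}$};
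\draw[->,red,dashed] (1,0) -- (4.8,3.8);
\fill[red] (5,4) circle(4pt) node[right] {\small $c_5$};
\end{tikzpicture}
\end{center}
\caption{The cells of $E_5$ (left) and its free generators (right).}\label{escape fig}
\end{figure}

The module $M=\pi_{*,*}E$ has generators $a_n$ of bidegree $(n,n)$ and $c_n$ of bidegree $(n,n-1)$ for $n\ge1$, with relations
\[
c_n=\tau a_n+\rho c_{n+1}.
\]
The $a_n$ form a basis of $\F_2\otimes_{\Mt}M$. So if $M$ were free, it would be generated by elements of fixed-set dimension zero. On the other hand, $a_n\mapsto0$ and $c_n\mapsto\rho^{1-n}$ define a nonzero map $M\to\Sigma^{1,0}\rho^{-1}\Mt$, and the target vanishes in fixed-set dimension zero. Hence $M$ is not free.
\end{counterexample}

\subsection{Freeness in cohomology}

The splitting determines the cohomology of every $\Rep(C_2)$-complex, and lets us decide when it is free. One form of the answer involves only singular homology. For $r\ge0$ let
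\[
\kappa_r\colon H_f^{\sing}(X^{C_2})\to H_{f+r}^{\sing}(X_{hC_2})
\]
send $w$ to the image of $[\R P^r]\times w$ under the inclusion $BC_2\times X^{C_2}\subseteq X_{hC_2}$.

\begin{thm}\label{cohomology thm}
Let $X$ be a $\Rep(C_2)$-complex, with $(p_i,q_i)$ as in Theorem \ref{main thm}. Then
\[
H^{*,*}(X;\underline{\F_2})\cong\prod_{i\in I}\Sigma^{p_i,q_i}\Mt,
\]
and the following are equivalent.
\begin{enumerate}
\item[$(a)$] $H^{*,*}(X)$ is a free $\Mt$-module.
\item[$(b)$] For each $f$, the set $\{p_i:p_i-q_i=f\}$ is bounded.
\item[$(c)$] For each $f$, there is an $r$ such that $\kappa_r$ is injective on $H^{\sing}_f(X^{C_2})$.
\end{enumerate}
If every $H_p^{\sing}(X)$ is finite dimensional, for instance if $X$ is locally finite, these are also equivalent to the following.
\begin{enumerate}
\item[$(d)$] For each $f$, the space $H_f^{\sing}(X^{C_2})$ is finite dimensional.
\end{enumerate}
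\end{thm}

\begin{proof}
Cohomology classes are $\HH$-module maps from $\HH\wedge X_+$ to suspensions of $\HH$, so the wedge decomposition gives the product decomposition. Let $\gamma_i$ generate the factor indexed by $i$.

To see that $(a)$ implies $(b)$, we use the argument applied to $\bigvee_nS^{n,n}$ in \cite[Section 6]{HM}. Suppose $(b)$ fails for some $f$. Let $x$ be the element whose $i$th coordinate is $\frac{\theta}{\rho^{p_i}}\gamma_i$ if $p_i-q_i=f$, and zero otherwise. It is homogeneous of bidegree $(0,-f-2)$. We have $\tau x=0$, while $\rho^kx\ne0$ for all $k$. In a free module, an element killed by $\tau$ has finitely many nonzero coordinates, all in the bottom cone, so it is killed by a power of $\rho$. Thus $(a)$ fails.

Now assume $(b)$. Let $I_{p,q}$ be the set of indices of bidegree $(p,q)$. Since $\Mt$ is finite dimensional in each bidegree,
\[
M_{p,q}=\prod_{i\in I_{p,q}}\Sigma^{p,q}\Mt\cong\Big(\prod_{i\in I_{p,q}}\F_2\Big)\otimes\Sigma^{p,q}\Mt
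\]
is free. Fix a bidegree $(a,b)$. The top cone of $\Sigma^{p,q}\Mt$ can meet it only if $p\le a$, and the bottom cone only if $p-q\le a-b-2$. Because $0\le q\le p$ and $(b)$ holds, only finitely many $(p,q)$ with $I_{p,q}$ nonempty satisfy either inequality. Hence $\bigoplus M_{p,q}\to\prod M_{p,q}$ is an isomorphism in every bidegree, which proves $(a)$.

By Theorem \ref{criterion} and its proof, $(b)$ says that for each $f$ we have $A_f^p=0$ for large $p$. By Proposition \ref{key prop}, this is equivalent to $W_f\cap F^p=0$ for large $p$. For $w\in W_f$ and $y\in H^{f+r}_{\Bor}(X)$, the value of $y$ on $\kappa_r(w)$ is $\bar y(w)$. So Lemma \ref{duality lemma} gives $\ker(\kappa_r)=W_f\cap F^{f+r+1}$, and $(b)$ is equivalent to $(c)$.

Finally, the number of indices with $p_i-q_i=f$ is $\dim W_f$. Passing to underlying spectra shows that the number with $p_i=p$ is $\dim H_p^{\sing}(X)$. If the latter numbers are all finite, then $(b)$ holds exactly when the former are all finite.
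\end{proof}

\section{Bounds on Kronholm shifts}\label{shifts}

The formula in \cite[Section 7]{HM} computes the shifts caused by a given differential. The estimate \eqref{height eq} restricts which shifts can occur in a space, however many cells are attached. In this section ``generator'' means a member of a basis of the free module $H_{*,*}(X)$. For complexes of finite type, the generators of cohomology lie in the same bidegrees.

\begin{thm}\label{shift thm}
Let $X$ be a $\Rep(C_2)$-complex and let $f,n\ge0$. The number of generators with fixed-set dimension $f$ and weight at most $n$ is at least the rank of
\[
H_f^{\sing}\big(X_n^{C_2}\big)\to H_f^{\sing}\big(X^{C_2}\big).
\]
If this map is surjective, then every generator of fixed-set dimension $f$ has weight at most $n$. This is the case whenever all cells of fixed-set dimension $f$ have dimension at most $n$.
\end{thm}

\begin{proof}
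Let $J\subseteq W_f$ be the image of the map. In the proof of Theorem \ref{criterion}, use the basis $\{x_k\}$ of Proposition \ref{tau prop}. Every element of $J$ is $\bar x$ for a class $x$ in the image of $H_{f,0}(X_n)$, so $J\subseteq U_n$. By \eqref{height eq}, $J$ injects into $W_f/A_f^{n+f+1}$. The dimension of this quotient is the number of generators with fixed-set dimension $f$ and topological dimension at most $n+f$. This proves the first claim. If $J=W_f$, then $A_f^{n+f+1}=0$, which proves the second.

The fixed set of $D(\R^{p,q})$ is a disk of dimension $p-q$. If no cell outside $X_n$ has fixed-set dimension $f$, then $H_f^{\sing}(X^{C_2},X_n^{C_2})=0$, and so $J=W_f$.
\end{proof}

For example, the module $E_3$ of Counterexample \ref{module counterex} has a generator of bidegree $(3,2)$. The case $f=n=1$ shows that no space with a base point and cells of bidegrees $(1,0)$, $(2,2)$ and $(3,3)$ has such a generator.

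\begin{example}
The bound is attained for all $0\le f\le n$. Give
\[
Y=(\R P^2_{tw})^{\wedge f}\wedge S^{n-f,n-f}
\]
the product cell structure. Apart from the base point, each cell has dimension $n+j$ and fixed-set dimension $f-j$ for some $0\le j\le f$. So the cells of fixed-set dimension $f$ have dimension at most $n$. Smashing together the summands $\Sigma^{2,1}\HH$ from Example \ref{RP2} shows that $\HH\wedge Y$ has a summand $\Sigma^{n+f,n}\HH$. Its generator has fixed-set dimension $f$ and weight exactly $n$.
\end{example}

We also obtain a condition on the cells alone that guarantees free cohomology. It includes all complexes of finite type and all complexes of finite dimension.

\begin{cor}
Let $X$ be a $\Rep(C_2)$-complex such that, for each $f$, the cells of fixed-set dimension $f$ have bounded dimension. Then $H^{*,*}(X;\underline{\F_2})$ is a free $\Mt$-module.
\end{cor}

\begin{proof}
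Theorem \ref{shift thm} verifies condition $(b)$ of Theorem \ref{cohomology thm}.
\end{proof}

No weaker condition on the bidegrees of the cells will do. For any list of bidegrees violating the hypothesis, Theorem \ref{cohomology thm} shows that the corresponding wedge of representation spheres does not have free cohomology.

\section{Other finite groups}\label{groups}

Let $G$ be a finite group, $\ell$ a prime, and $P$ a Sylow $\ell$-subgroup of $G$. In this section $\HH=H\underline{\F_\ell}$, singular homology has $\F_\ell$-coefficients, and $e$ is the trivial group. We grade on $RO(G)$, regarded as the free abelian group on a chosen set of irreducible representations. Say that a $G$-space $X$ \dfn{splits} if $\HH\wedge X_+$ is equivalent as an $\HH$-module to a wedge $\bigvee_i\Sigma^{\alpha_i}\HH$ with $\alpha_i\in RO(G)$. We will determine when all $\Rep(G)$-complexes split.

We use the following standard facts. See \cite{LMS} for transfers, geometric fixed points $\Phi^Q$, and isotropy separation. A spectrum is \dfn{$m$-connective} if its homotopy groups vanish below degree $m$.

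\begin{enumerate}
\item On the homotopy groups of an $\HH$-module, $\tr_L^K\res_L^K$ is multiplication by $[K:L]$. So restriction to a Sylow $\ell$-subgroup is injective. Applied to cofibers and to all subgroups $K$, this shows that a map of $\HH$-modules is an equivalence if it is a $P$-equivalence.
\item Over any subgroup $K$, the ring of $\HH$-module endomorphisms of $\Sigma^\alpha\HH$ is $\pi_0^K\HH=\F_\ell$. So an endomorphism that is an underlying equivalence is an equivalence.
\item If $Q$ is an $\ell$-group, then $\Phi^Q\HH$ is $0$-connective. Its $\pi_0$ is the quotient of $\F_\ell$ by transfers from proper subgroups, which is $\F_\ell$. Hence the lowest nonzero homotopy group of $\Phi^Q(\Sigma^\alpha\HH)$ is in degree $\dim\alpha^Q$.
\item The fixed point spectrum of a $P$-spectrum $Y$ has a finite filtration whose quotients are the homotopy orbit spectra $(\Phi^QY)_{h(N_PQ/Q)}$, one for each conjugacy class of subgroups $Q\le P$.
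\item If $\ell=2$ and $P$ is cyclic, then $G$ has a normal $2$-complement by Burnside's transfer theorem. So there is a homomorphism $G\to P$ restricting to the identity on $P$.
\end{enumerate}

\begin{lemma}\label{split lemma}
A $\Rep(G)$-complex splits if and only if its $RO(G)$-graded homology is free over the homology of a point. A finite $\Rep(G)$-complex splits if and only if its $RO(G)$-graded cohomology is free over the cohomology of a point.
\end{lemma}

\begin{proof}
Let $\mathcal{L}$ be the localizing subcategory of $\HH$-modules generated by the $\Sigma^\alpha\HH$. An object of $\mathcal{L}$ is trivial if all its groups $\pi_\alpha^G$ vanish. So an object of $\mathcal{L}$ has free $RO(G)$-graded homotopy if and only if it is a wedge of modules $\Sigma^\alpha\HH$. The cell structure shows that $\HH\wedge X_+$ lies in $\mathcal{L}$, which gives the first claim.

If $X$ is finite, then $F(X_+,\HH)$ also lies in $\mathcal{L}$, and the two modules are dual to each other. A wedge decomposition of either one is finite, as one sees on underlying spectra. So it dualizes to a decomposition of the other.
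\end{proof}

\begin{prop}\label{positive prop}
If $|P|\le2$, then every $\Rep(G)$-complex $X$ splits.
\end{prop}

\begin{proof}
First let $P=e$. The representation $H_n^{\sing}(X)$ is a subquotient of $H_n^{\sing}(X_n,X_{n-1})$, which is the sum of the orientation characters $\det(V)$ of the $n$-cells $D(V)$. So $H_n^{\sing}(X)$ is itself a sum of such characters. A generator of a summand $\det(V)$ defines a $G$-invariant element of $\pi_V^e(\HH\wedge X_+)$. It lifts to $\pi_V^G(\HH\wedge X_+)$ by applying $|G|^{-1}\tr_e^G$. The lifts define a map $\bigvee_i\Sigma^{V_i}\HH\to\HH\wedge X_+$ that is an underlying equivalence, hence an equivalence by (1).

Now let $|P|=2$, so that $\ell=2$. We claim that
\[
\res_P^G\colon\pi_\alpha^G\HH\to\pi_\alpha^P\HH
\]
is bijective for every $\alpha\in RO(G)$. It is injective by (1). For $x\in\pi_\alpha^P\HH$, expand $\res_P^G\tr_P^Gx$ by the double coset formula. The groups $\pi_\alpha^P\HH$ and $\pi_\alpha^e\HH$ have order at most two, so conjugation acts trivially on them. A double coset in $N_GP$ therefore contributes $x$, and there are $[N_GP:P]$ of these, an odd number. Any other double coset contributes $\tr_e^P\res_e^Px=2x=0$. Thus $\res_P^G\tr_P^Gx=x$, proving the claim.

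By induction over the skeleta and passage to the colimit, restriction is also bijective on $\pi_\alpha(\HH\wedge X_+)$. As a $P$-space, $X$ is a $\Rep(C_2)$-complex, so its homology has a basis by Theorem \ref{main thm}. Inflate the degrees of the basis elements to $\alpha_i\in RO(G)$ using (5), and lift the elements to $G$. The resulting map $\bigvee_i\Sigma^{\alpha_i}\HH\to\HH\wedge X_+$ is a $P$-equivalence, hence an equivalence by (1).
\end{proof}

For larger Sylow subgroups we will attach a cell along a transfer map. A splitting would force a certain transfer to vanish, and the next lemma usually prevents that.

\begin{lemma}\label{transfer lemma}
Let $\gamma\in RO(P)$ satisfy $\dim\gamma=0$ and $\dim\gamma^Q\ge2$ for every nontrivial subgroup $Q\le P$. Then $\tr_e^P\colon\pi_0^e(\Sigma^\gamma\HH)\to\pi_0^P(\Sigma^\gamma\HH)$ is injective.
\end{lemma}

\begin{proof}
Put $E=\Sigma^\gamma\HH$. The transfer is the composite
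\[
\pi_0^eE\cong\pi_0^P(P_+\wedge E)\to\pi_0^P(EP_+\wedge E)\to\pi_0^PE.
\]
The underlying spectrum of $E$ is $H\F_\ell$, so the first arrow is the projection of $\F_\ell$ to its $P$-coinvariants. This is an isomorphism since $P$ is an $\ell$-group. The kernel of the second arrow is the image of $\pi_1^P(\widetilde{E}P\wedge E)$. The spectrum $\Phi^Q(\widetilde{E}P\wedge E)$ is trivial for $Q=e$, and is $2$-connective for $Q\ne e$ by (3). So $\pi_1^P(\widetilde{E}P\wedge E)=0$ by (4).
\end{proof}

\begin{prop}\label{negative prop}
If $|P|>2$, then there is a $\Rep(G)$-complex with three cells that does not split.
\end{prop}

\begin{proof}
If $\ell=2$ and $P$ is cyclic, it is enough to treat $G=P$. Indeed, a $\Rep(P)$-complex can be inflated to $G$ by (5), and a splitting over $G$ restricts to one over $P$. In this case let $V=\mathbb{C}^2$, with $P$ acting by scalars through a faithful character. In all other cases let $V$ be any faithful complex representation of $G$. Put $n=\dim_\R V$. Then $\dim V^Q\le n-2$ for every nontrivial subgroup $Q$.

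Choose a free orbit in $V$. Collapsing the complement of a small neighborhood of the orbit, and then folding, gives a $G$-map
\[
\varphi\colon S^V\to G_+\wedge S^n\to S^n,
\]
where $S^n$ has trivial action. Let $X=S^n\cup_\varphi D(V\oplus\R)$. The underlying degree of $\varphi$ is $|G|$, so $H_*^{\sing}(X)$ is one dimensional in degrees $0$, $n$ and $n+1$, and zero otherwise.

Let $c\in[S^V,\Sigma^n\HH]^G$ be the class of $\varphi$. By the construction of the transfer, $c=\tr_e^G\iota$ for a generator $\iota\in\tilde H^n_{\sing}(S^V)$. Since $G$ fixes $\iota$, the double coset formula gives
\begin{equation}\label{coset eq}
\res_K^Gc=[G:K]\tr_e^K\iota\qquad\text{for all }K\le G.
\end{equation}

Suppose $X$ splits. Exactly one summand $\Sigma^\beta\HH$ has $\dim\beta=n$. Using the decomposition $\HH\wedge X_+\simeq\HH\vee(\HH\wedge X)$, we obtain maps
\[
\Sigma^\beta\HH\xrightarrow{\,j\,}\HH\wedge X\xrightarrow{\,r\,}\Sigma^\beta\HH
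\]
that are isomorphisms on $\pi_n^e$. By (2), $rj$ is an equivalence. Let $i\colon\Sigma^n\HH\to\HH\wedge X$ be induced by the inclusion of $S^n$, and put
\[
u=ri\colon\Sigma^n\HH\to\Sigma^\beta\HH.
\]
This is an underlying equivalence, and $u_*c=0$ because $i_*c=0$. As $[G:P]$ is prime to $\ell$, equation \eqref{coset eq} gives
\begin{equation}\label{vanishing eq}
\tr_e^P(u_*\iota)=u_*(\tr_e^P\iota)=0\qquad\text{in }\pi_0^P(\Sigma^{\beta-V}\HH).
\end{equation}
Since $u_*\iota\ne0$, this contradicts Lemma \ref{transfer lemma} provided that
\begin{equation}\label{gap eq}
\dim\beta^Q\ge\dim V^Q+2\qquad\text{for all }e\ne Q\le P.
\end{equation}
We prove \eqref{gap eq} in two cases and give a separate argument in the third.

\smallskip
\emph{Case 1: $\ell$ is odd.} Let $e\ne Q\le P$. Apart from the base point, $X^Q$ has cells only in dimensions $n$ and $\dim V^Q+1$. So $\Phi^Q(\HH\wedge X)\simeq\Phi^Q\HH\wedge X^Q$ is $(\dim V^Q+1)$-connective. The same is true of its retract $\Phi^Q(\Sigma^\beta\HH)$, and (3) gives $\dim\beta^Q\ge\dim V^Q+1$. Every nontrivial irreducible real representation of a group of odd order has even dimension. Hence $\dim\beta^Q\equiv n\equiv\dim V^Q\pmod 2$, and \eqref{gap eq} follows.

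\smallskip
For the remaining cases, we first show that $u$ is a $Q$-equivalence for every proper subgroup $Q<P$. By \eqref{coset eq}, $\res_Q^Gc=0$. So over $Q$ the map $i$ has a retraction $r'$. The composite $r'j\colon\Sigma^\beta\HH\to\Sigma^n\HH$ is an underlying equivalence. By (2), its composites with $u$ in both orders are $Q$-equivalences. Thus $u$ is a $Q$-equivalence, and $\dim\beta^Q=n$ by (3).

\smallskip
\emph{Case 2: $\ell=2$ and $P$ is not cyclic.} Let $\chi$ be the character of $\beta-n$. Every cyclic subgroup $C\le P$ is proper, so
\[
\sum_{g\in C}\chi(g)=|C|(\dim\beta^C-n)=0.
\]
By induction on $|C|$, the sum of $\chi$ over the generators of each cyclic subgroup is zero. These sets of generators partition $P$, so $\sum_{g\in P}\chi(g)=0$ and $\dim\beta^P=n$. We now have $\dim\beta^Q=n$ for all $Q\le P$, which gives \eqref{gap eq}.

\smallskip
\emph{Case 3: $\ell=2$ and $G=P$ is cyclic of order at least four.} Here $n=4$. Let $Q$ be the subgroup of index two, and let $T=E(P/Q)$, regarded as a $P$-space. All cells of $T$ have orbit type $P/Q$, and $u$ is a $Q$-equivalence. So $u$ induces an isomorphism on $[T_+\wedge S^V,-]^P$. By \eqref{vanishing eq}, the pullback of $\tr_e^P\iota$ to the Bredon cohomology group $\tilde H_P^4(T_+\wedge S^V)$ must vanish. We show that it does not.

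The cofiber sequence $S(V)_+\to S^0\to S^V$ gives an exact sequence
\[
H_P^3(T)\to H_P^3(T\times S(V))\xrightarrow{\,\delta\,}\tilde H_P^4(T_+\wedge S^V).
\]
In integer degrees, Bredon cohomology with constant coefficients is the singular cohomology of the orbit space. We have $T/P=BC_2$. Since $P$ acts freely on $S(V)$, the space $(T\times S(V))/P$ is homotopy equivalent to the lens space $\Lambda=S^3/P$. The first map therefore sends the generator $t^3$ to the cube of a class in $H^1_{\sing}(\Lambda)$. Every homomorphism $P\to\Z/2$ lifts to $\Z/4$, so this class has zero Bockstein and hence zero square. It follows that the first map is zero and $\delta$ is injective.

The covering transfer $H^3_{\sing}(S^3)\to H^3_{\sing}(\Lambda)$ is an isomorphism, as it is Poincar\'e dual to $H_0^{\sing}(S^3)\to H_0^{\sing}(\Lambda)$. Let $\eta$ generate $H^3_{\sing}(T\times S^3)$. Nonequivariantly, $\delta\eta$ is the pullback of $\iota$. Since $\delta$ commutes with transfers, the pullback of $\tr_e^P\iota$ is $\delta(\tr_e^P\eta)\ne0$. This contradiction completes the proof.
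\end{proof}

\begin{thm}\label{group thm}
Let $G$ be a finite group and $\ell$ a prime. For $RO(G)$-graded Bredon homology and cohomology with coefficients in $\underline{\F_\ell}$, the following are equivalent.
\begin{enumerate}
\item[$(a)$] The Sylow $\ell$-subgroups of $G$ have order at most two.
\item[$(b)$] Every $\Rep(G)$-complex has free homology.
\item[$(c)$] Every finite $\Rep(G)$-complex has free cohomology.
\end{enumerate}
\end{thm}

\begin{proof}
If $(a)$ holds, then $(b)$ and $(c)$ follow from Proposition \ref{positive prop} and Lemma \ref{split lemma}. If $(a)$ fails, then by Lemma \ref{split lemma} the complex of Proposition \ref{negative prop} violates both $(b)$ and $(c)$.
\end{proof}

\end{document}
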